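\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\CHur}{\operatorname{CHur}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Nonabelian Cohen-Lenstra Moments of Every Real Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wood studied the average number of unramified $G$-extensions of a quadratic extension of $\F_q(t)$. For every finite group $G$ and every real $k\geq 0$, we find the growth exponent of the $k$th moment of this number, for fixed large $q$ prime to $2|G|$. The case $k=0$ is the proportion of quadratic fields that have such an extension. This proportion can tend to $0$ even when the average is positive or infinite. We also give a criterion for it to tend to $1$, and show that it does so when $G$ is a nonabelian simple group.
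\end{abstract}
\maketitle

\section{Introduction}

The heuristics of Cohen and Lenstra \cite{CL} predict how often an abelian group of odd order is the Galois group of an unramified extension of a quadratic field. Wood \cite{W1} conjectured the average number of such extensions for an arbitrary finite group $G$. She sorts them by their \emph{type}, the Galois group $G'\subset G\wr S_2$ of the normal closure over the base field. Write $H$ for the kernel of $G'\to S_2$, write $c$ for the set of involutions in $G'\setminus H$, and let $N$ be the number of conjugacy classes in $c$. Only \emph{admissible} types occur: $G'$ contains the generator $\sigma$ of $S_2$, it is generated by $c$, and $H$ maps onto the first factor $G$. An admissible type is \emph{good} if $N=1$.

Let $K$ run over the imaginary, or over the real, quadratic extensions of $\F_q(t)$ with discriminant of norm $q^{2n}$. We use $\E$ and $\Pr$ for the uniform measure on this set. Let $Z=Z_K$ be the number of rigidified unramified $G$-extensions of $K$ of type $G'$ that are split at infinity (see Section~\ref{S:marked}). The main theorem of \cite{W1}, Theorem 1.2 there, assumes that $G'$ has trivial center and that $n$ is large. It says that in the limit $q\to\infty$ with $(q,|G'|)=1$, the average $\E Z$ is $|H_2(G',c)[q-1]|$ if $G'$ is good and is $\gg n^{N-1}$ otherwise. Here $H_2(G',c)$ is the reduced Schur multiplier. Through work of Landesman and Levy \cite{LL1,LL2,LL3} and Santens \cite{Sa}, such averages can now be computed for fixed large $q$.

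When $|G|$ is even, the average can be far from the value of $Z$ on most fields, and it does not tell us how many fields have $Z>0$. In this paper we extend Wood's theorem from $\E Z$ to $\E Z^k$ for all real $k\geq0$, where $\E Z^0$ means $\Pr(Z>0)$.

A \emph{local type} is a conjugacy class $\tau$ of commuting pairs $(y,\phi)\in c\times H$, and its \emph{mass} is $\mu(\tau)=|\tau|/|H|$. For a probability measure $\nu$ on local types, let
$$
s(\nu)=\sum_\tau \nu(\tau)\log\frac{\mu(\tau)}{\nu(\tau)}.
$$
For a normal subgroup $M$ of $G'$ contained in $H$, let $s_M(\nu)$ be the same quantity for the group $G'/M$ and the image of $\nu$. Note that $s_H=0$. We define
$$
s_*(\nu)=\min_M s_M(\nu),\qquad
\alpha(k)=\max_\nu\ \exp\big(k\,s(\nu)+(1-k)\,s_*(\nu)\big).
$$

\begin{theorem}\label{T:main}
Let $G$ be a finite group, $G'\subset G\wr S_2$ an admissible subgroup, and $k_0\geq1$. There are $q_0,n_0,C$ such that for $q\geq q_0$ prime to $|G'|$, for $n\geq n_0$, and for all real $0\leq k\leq k_0$,
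$$
n^{\alpha(k)-1}(\log n)^{-C}\ \leq\ \E Z^k\ \leq\ n^{\alpha(k)-1}(\log n)^{C}
$$
in both the imaginary and the real case. In particular, the proportion of $K$ with $Z_K>0$ is $n^{\alpha(0)-1}(\log n)^{O(1)}$.
\end{theorem}

The masses sum to $N$, so $\alpha(1)=N$, which gives Wood's exponent. Varying $k$ divides the good types into two kinds.

\begin{corollary}\label{C:good}
In Theorem~\ref{T:main}, suppose that $G'$ is good, and let $y\in c$. If the centralizer of $y$ maps onto the centralizer of its image in every $G'/M$, then $\E Z^k\asymp1$ for $0\leq k\leq k_0$. Otherwise $\alpha(0)<1<\alpha(k)$ for all $k>1$, and so $\Pr(Z>0)\to0$ as $n\to\infty$.
\end{corollary}

For example, for $(G,G')=(\SL(2,3),\GL(2,3))$ we have $\E Z\to 1$ but $\Pr(Z>0)=n^{-1/2+o(1)}$. So the averages predicted in \cite{W1} need not be the means of the limiting distributions, even when they are finite.

At the other extreme, we call $G'$ \emph{supercritical} if some $\nu$ has $s_M(\nu)>0$ for all $M\neq H$. We then put $\theta=\max\{s(\nu): s_*(\nu)=0\}$.

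\begin{theorem}\label{T:typ}
Let $G'$ be admissible and supercritical, and let $\epsilon>0$. Let $e(q,n)$ be the proportion of $K$ that do not satisfy $n^{\theta-\epsilon}\leq Z_K\leq n^{\theta+\epsilon}$, where $(q,|G'|)=1$.
\begin{enumerate}
\item[(a)] We have $\lim_{n\to\infty}\limsup_{q\to\infty}e(q,n)=0$.
\item[(b)] If one conjugacy class in $c$ generates $G'$, then $\lim_{n\to\infty}e(q,n)=0$ for each $q\geq q_0(G')$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:simple}
Let $G$ be a nonabelian finite simple group, and fix a sufficiently large $q$ prime to $|G|$. Then the proportion of $K$ with an unramified $G$-extension tends to $1$ as $n\to\infty$. If $q\to\infty$ first, the same holds for every finite group generated by involutions.
\end{corollary}

To prove these results, we count extensions according to their local types at the ramified primes, which we show are governed by the masses of the Malle-Bhargava principle. An extension cannot exist unless its quotients do, and this is the source of the minimum in $s_*$. Goursat's lemma and a moment argument show that, up to logarithms, there is no other obstacle. This step is modeled on the threshold for small subgraphs of a random graph \cite{Bo}. The topological input is a theorem of Landesman and Levy \cite{LL3}. We take from their proof of representation stability the device of treating marked branch points as additional components of a rack.

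\subsection{Cases previously known}
For a positive integer $k$, the moment $\E Z^k$ is a sum of first moments for subgroups of $(G')^k$, so the methods of \cite{LL2,LL3,Sa} apply to it. What is new in Theorem~\ref{T:main} is the remaining values of $k$, especially $0\leq k<1$.

Unramified extensions of odd degree have been studied in distribution by Boston and Wood \cite{BW}, by Liu, Wood, and Zureick-Brown \cite{LWZ}, and by Sawin and Wood \cite{SW}. Those papers rely on the finiteness of all moments, which fails in even degree. Over $\Q$, distributions are known for certain $2$-groups: see Fouvry and Kl\"uners \cite{FK} and Smith \cite{Sm} for abelian groups, and Alberts and Klys \cite{AK} and Klys \cite{Kl} for some groups of class two. Ellenberg and Shusterman \cite{ES} study the factorization of conductors over $\F_q(t)$ by related homological methods.

\subsection{What remains open}
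One would like to know that $\Pr(Z>0)$ has a limit for every $G'$, and to compute it. We do not prove this. When $\alpha(0)=1$ and $G'$ is neither good nor supercritical, we obtain only $\Pr(Z>0)\geq(\log n)^{-C}$. We also do not determine the power of $\log n$ in Theorem~\ref{T:main}, or remove the hypothesis in Theorem~\ref{T:typ}(b), and we say nothing about small $q$.

\subsection{Outline of the paper}
Section~\ref{S:basic} contains definitions and the counting form of Goursat's lemma. In Section~\ref{S:Hur} we count points on Hurwitz schemes with weights at the ramified primes. Theorem~\ref{T:main} is proved in Section~\ref{S:main}, and Theorem~\ref{T:typ} in Section~\ref{S:typ}. Section~\ref{S:chart} gives $\alpha(k)$ for some small groups.

\subsection{Notation}
We put $L=\log n$. We put $m=2n-1$ in the imaginary case and $m=2n$ in the real case. Then $K=\F_q(t)(\sqrt D)$, where $D$ runs over the $q^m-q^{m-1}$ monic squarefree polynomials of degree $m$. Throughout, $q$ is odd and prime to the orders of the groups that appear, and $q$ and $n$ are sufficiently large. The letter $C$ denotes a constant that may change from line to line. No constant depends on $q$ or $n$ unless this is indicated.

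\section{Definitions and basic background}\label{S:basic}

\subsection{Marked extensions}\label{S:marked}
A \emph{signed group} is a finite group $\Gamma$ with a surjection to $S_2$. We define $H$, $c$, $N$, local types and masses for $\Gamma$ as we did for $G'$. We fix $g=1$ in the real case and an element $g\in c$ in the imaginary case. A \emph{$\Gamma$-extension over $D$} is a continuous surjection from the absolute Galois group of $\F_q(t)$ to $\Gamma$ with the following properties.
\begin{itemize}
\item Inertia at each prime $v\mid D$ is generated by an element of $c$, and the other finite primes are unramified.
\item On a fixed decomposition group at $\infty$, it is trivial in the real case. In the imaginary case it is the character of $\sqrt t$, with values in $\langle g\rangle$.
\end{itemize}
Such an extension is geometrically connected, and can exist only if $c$ generates $\Gamma$. Let $Z^\Gamma(D)$ be the number of them. The quantity $Z_K$ is $Z^{G'}(D)$, with $g=\sigma$ in the imaginary case. By \cite[Proposition 4.4]{W1}, its average is Wood's $\tilde E^\pm_{\F_q(t),q^{2n}}(G,G')$.

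The decomposition group at $v\mid D$ is generated by an inertia element $y\in c$ and a unique Frobenius element $\phi\in H$, and these commute. Thus $v$ has a local type $\tau_v$. The local types above the class of $y$ correspond to the conjugacy classes of $C_H(y)\cong C_\Gamma(y)/\langle y\rangle$, and the mass of each is its proportion in this group.

\subsection{Profiles}
A \emph{profile} $\br=(r_\tau)$ assigns a nonnegative integer to each local type, and its \emph{size} is $r=\sum r_\tau$. We put
$$
Q(\br)=r!\prod_\tau\frac{\mu(\tau)^{r_\tau}}{r_\tau!},\qquad P(r)=\frac1n\cdot\frac{L^r}{r!}.
$$
There are exactly $|H|^rQ(\br)$ sequences of $r$ commuting pairs with profile $\br$. Stirling's formula gives
\begin{equation}\label{E:stirling}
Q(\br)=e^{r\,s(\br/r)}(r+1)^{O(1)},
\end{equation}
where the exponential is read as $1$ if $r=0$. We write $\br_M$ for the image of $\br$ in $\Gamma/M$.

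\begin{lemma}\label{L:goursat}
Let $\Delta\subset\Gamma^j$ be a subgroup that maps onto each factor, and on which the $j$ maps to $S_2$ agree. There are normal subgroups $M_2,\dots,M_j$ of $\Gamma$, contained in $H$, such that for every profile $\br$,
$$
\sum_{\bt}Q(\bt)\leq Q(\br)\prod_{a=2}^j\frac{Q(\br)}{Q(\br_{M_a})}.
$$
Here $\bt$ runs over the profiles for $\Delta$ whose $j$ projections all equal $\br$. If $j=2$ and $\Delta\neq\Gamma\times_{S_2}\Gamma$, then $M_2\neq H$.
\end{lemma}

\begin{proof}
Let $\Delta'$ be the image of $\Delta$ in the first $j-1$ factors. By Goursat's lemma, $\Delta=\Delta'\times_{\Gamma/M}\Gamma$, where $M$ is the kernel of $\Delta\to\Delta'$. To lift a sequence of pairs from $\Delta'$ to $\Delta$ is to lift its image from $\Gamma/M$ to $\Gamma$. A lift of profile $\br$ requires that image to have profile $\br_M$. The group $\Gamma\wr S_r$ is transitive on sequences of profile $\br_M$, so each of them has exactly $|M|^rQ(\br)/Q(\br_M)$ lifts of profile $\br$. Since $|\Delta|=|\Delta'||M|$, the result follows by induction on $j$.
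\end{proof}

\section{Hurwitz schemes}\label{S:Hur}
The goal of this section is to count $\Gamma$-extensions with weights that depend on the local types. Some classes in $c$ may account for a very small part of $D$, so we remove the classes one at a time, starting with the one of largest degree. This requires a slightly more general kind of Hurwitz scheme.

\subsection{Properties of the Hurwitz schemes}
A \emph{datum} consists of a finite group $\Gamma$, an element $g$ with $g^2=1$, and $N$ \emph{colors}. Color $i$ has an element $y_i$ with $y_i^2=1$ and a subgroup $A_i$ with $\langle y_i\rangle\subset A_i\subset C_\Gamma(y_i)$. We allow $y_i=1$, and we allow repeated colors. Put $T_i=A_i/\langle y_i\rangle$. In this section, constants and the lower bounds on $q$ and $n$ may depend on $|\Gamma|$ and $N$.

Let $\bm=(m_1,\dots,m_N)$ be a multidegree with $|\bm|=\sum m_i\leq2n$. Let $\Conf_\bm$ be the space of pairwise coprime monic squarefree polynomials $D_i$ of degrees $m_i$. A point of $\cH_\bm$ consists of the following:
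\begin{itemize}
\item a point $(D_i)$ of $\Conf_\bm$;
\item a connected $\Gamma$-cover $Y\to\mathbb P^1$, unramified away from $\infty$ and the roots of the $D_i$, and marked at $\infty$ as in \cite[Section 4]{W1}, with inertia generator $g$;
\item for each root of $D_i$, an $A_i$-orbit of points of $Y$ above it with stabilizer $\langle y_i\rangle$.
\end{itemize}
Marked covers have no automorphisms, and $\cH_\bm$ is finite \'etale over $\Conf_\bm$ over $\Z[1/(2|\Gamma|)]$. The orbit at a root of $D_i$ is a $T_i$-torsor. So at an $\F_q$ point, each prime $v\mid D_i$ has a Frobenius conjugacy class $\tau_v$ in $T_i$.

A signed group has a \emph{standard datum}, with one color for each class in $c$ and with $A_i=C_\Gamma(y_i)$. Its $\F_q$ points with $|\bm|=m$ are the $\Gamma$-extensions of Section~\ref{S:marked}, and $\tau_v$ is the local type.

Let $X$ be the disjoint union of the sets $X_i=\Gamma/A_i$. It is a rack, in which $\gamma A_i$ acts by left multiplication by its \emph{monodromy} $\gamma y_i\gamma^{-1}$. Over $\mathbb C$, the fiber of $\cH_\bm$ over an uncolored configuration is the set of tuples in $X$, with $m_i$ entries in $X_i$, whose monodromies generate $\Gamma$ and have product $g$. The braid group acts in the usual way. After we omit colors of degree $0$, the space $\cH_\bm(\mathbb C)$ is therefore a union of components of the rack Hurwitz space $\CHur^X_\bm$ of \cite{LL2}. The geometric components and their Betti numbers are the same over $\mathbb C$ and over $\bar\F_q$ (see \cite[Proposition 7.7]{EVW} and \cite[Lemma 10.3]{LWZ}).

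\begin{theorem}[{Landesman and Levy \cite[Theorem 1.4.6]{LL3}}]\label{T:LL}
Let $X$ be a finite rack with components $X_1,X_2,\dots$, and let $X/X_1$ be the rack of orbits for the action of $X_1$. There are $I$ and $J$, depending only on $|X_1|$ and the largest order with which an element of $X_1$ acts on $X$, with the following property. If $m_1>Ij+J$, then the map from any component of $\CHur^X_\bm$ to the component of $\CHur^{X/X_1}_\bm$ below it is an isomorphism on $H_j(-,\Q)$.
\end{theorem}

Let $M$ be the normal closure of $y_1$. For our rack, $X/X_1$ belongs to the \emph{quotient datum}, obtained by mapping $g$ and all the $y_i$ and $A_i$ to $\Gamma/M$. We denote its objects by bars. The maps $T_i\to\bar T_i$ are surjective.

Now let $\Gamma$ be a signed group generated by $c$. Let $U(\Gamma)$ be the group with generators $[y]$ for $y\in c$ and relations $[y]^2=1$ and $[y][y'][y]=[yy'y]$. It is a central extension of $\Gamma$. Counting the generators from each class gives a \emph{parity} map $U(\Gamma)\to\F_2^N$.

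\begin{theorem}[Ellenberg, Venkatesh, and Westerland; see \cite{W2} and {\cite[Section 4]{W1}}]\label{T:comp}
Take the standard datum, with $|\bm|=m$ and all $m_i$ sufficiently large. The map $(x_1,\dots,x_m)\mapsto[x_1]\cdots[x_m]$ identifies the geometric components of $\cH_\bm$ with the $u\in U(\Gamma)$ of image $g$ and parity $\bm\bmod2$. A component is defined over $\F_q$ if and only if $u^q=u$. If $N=1$, there are $|H_2(\Gamma,c)[q-1]|$ such components.
\end{theorem}

The references omit the relations $[y]^2=1$. In their group these squares are central, depend only on the class of $y$, and generate a subgroup that maps isomorphically to $(2\Z)^N$. So we lose nothing at a fixed multidegree, and their discrete action becomes powering. We call the component with $u=[g]$ \emph{principal}, where $[1]=1$. It exists when $\bm$ has the parity of $[g]$, and it is defined over $\F_q$.

\subsection{Marking branch points}
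Let $\cC$ be a geometric component of $\cH_\bm$, for any datum. A \emph{marked cover} $\cC^\sharp\to\cC$ parametrizes an ordered list of distinct roots of prescribed colors, together with a point of the $T_i$-torsor at prescribed members of the list. We call those members \emph{framed}. The marking is \emph{allowed} if each color that occurs in the list has $m_i>2|\Gamma|$ and has fewer than $m_i$ framed roots. The next proof uses the braid moves of Conway and Parker \cite[Appendix]{FV}.

\begin{lemma}\label{L:conn}
The scheme $\cH_\bm$ has $O(1)$ geometric components. For an allowed marking, $\cC^\sharp$ is geometrically connected.
\end{lemma}

\begin{proof}
We work with tuples in $X$. If $m_i>2|\Gamma|$, three entries of color $i$ are equal. Braid two of them to the end of the tuple without changing them. Because of the third, the monodromies of the other entries still generate $\Gamma$. The pair has trivial total monodromy, so it can pass any other entry without changing that entry. Depending on the side on which it passes, the pair is either unchanged or multiplied by the monodromy of that entry. Hence we can move the pair anywhere and multiply it by any element of $\Gamma$, leaving the rest fixed. Repeating this reduces every tuple to one of bounded length followed by pairs $(A_i,A_i)$, which proves the first claim.

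Labeling and framing all the roots gives a torsor over $\cC$ with group $\prod_i T_i\wr S_{m_i}$. Give the two entries of the pair the same frame. We can make the pair equal to any other framed entry of color $i$, exchange that entry with a member of the pair by a half twist, and undo the first step. So the monodromy group of the torsor contains $S_{m_i}$. Multiplying the pair shows that it also contains $(t,t,1,\dots,1)$ for all $t\in T_i$. Using an unframed root as the second coordinate, we can therefore change each frame separately. So the monodromy is transitive on the fibers of $\cC^\sharp\to\cC$.
\end{proof}

\subsection{Counting $\F_q$ points}
From now on, $\cC$ is a geometric component defined over $\F_q$; the other components have no $\F_q$ points. Let $\bar\cC$ be its image for the quotient datum.

Fix a list of colors and degrees $(i_a,d_a)$, some of whose members are called framed. Let $h$ be a function of one conjugacy class in $T_{i_a}$ for each framed $a$, with $|h|\leq1$. On $\cC(\F_q)$ we define $\Phi=\sum h((\tau_{v_a})_a)$, summed over tuples of distinct primes $v_a\mid D_{i_a}$ with $\deg v_a=d_a$. The list gives a marking with $d_a$ roots for each $a$, and we put $\kappa=\sum d_a$. Averaging $h$ over the fibers of the maps $T_{i_a}\to\bar T_{i_a}$ gives a function $\bar\Phi$ on $\bar\cC(\F_q)$. Averaging over all of the $T_{i_a}$ gives a function $\Phi^0$ on $\Conf_\bm(\F_q)$.

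\begin{lemma}\label{L:count}
Suppose that the marking is allowed.
\begin{enumerate}
\item[(a)] We have $\sum_{\cC(\F_q)}\Phi=\sum_{\Conf_\bm(\F_q)}\Phi^0+O_n(q^{|\bm|-1/2})$.
\item[(b)] If $m_1\geq|\bm|/(2N)$ and $\kappa\leq|\bm|/\log(|\bm|+2)$, then
$$\sum_{\cC(\F_q)}\Phi=\sum_{\bar\cC(\F_q)}\bar\Phi+O(q^{|\bm|}2^{-|\bm|}).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t_a\in T_{i_a}$ for each framed $a$. Let $\beta_t$ be the automorphism of $\cC^\sharp$ over $\cC$ that permutes each block of $d_a$ roots cyclically and, for framed $a$, multiplies one frame by $t_a$. Let $n_t$ be the number of geometric points at which Frobenius agrees with $\beta_t$. At such a point, block $a$ consists of the roots of a prime $v_a$. An unframed block can be filled from a given prime in $d_a$ ways. A framed block can be filled in $d_a|C_{T_{i_a}}(t_a)|$ ways if $t_a\in\tau_{v_a}$, and in none otherwise. Hence $\sum\Phi$ is the average over $t$ of $h(t)n_t/\prod d_a$. The same holds for $\bar\Phi$ and $\Phi^0$, so it is enough to compare the numbers $n_t$.

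The space $\cC^\sharp$ has degree at most $(N|\Gamma|)^{|\bm|}|\bm|^\kappa$ over the uncolored configuration space. Over $\mathbb C$, the latter has the homotopy type of a complex with at most $2^{|\bm|}$ cells. So the Betti numbers of $\cC^\sharp$ sum to at most $(2N|\Gamma|)^{|\bm|}|\bm|^\kappa$. By Lemma~\ref{L:conn}, the trace formula and Deligne's bound, $n_t=q^{|\bm|}+O_n(q^{|\bm|-1/2})$. This gives (a).

For (b), we may assume that $|\bm|$ is large. Over $\mathbb C$, the space $\cC^\sharp$ is a component of a Hurwitz space for a larger rack, with one more component $\Gamma/\langle y_i\rangle$ or $\Gamma/A_i$ for each marked root. We apply Theorem~\ref{T:LL} to the unmarked roots of color $1$. The constants $I$ and $J$ do not depend on the marking. So there is $\delta>0$ such that $\cC^\sharp$ and $\bar\cC^\sharp$ have the same Betti numbers in degrees at most $\delta|\bm|$.

Pullback along the finite \'etale map $\cC^\sharp\to\bar\cC^\sharp$ is injective on $H^j_c(-,\Q_\ell)$, and commutes with Frobenius and $\beta_t$. By Poincar\'e duality it is an isomorphism for $j\geq(2-\delta)|\bm|$. The two counts thus differ by at most $(2eN|\Gamma|)^{|\bm|}q^{(1-\delta/2)|\bm|}$, which gives (b) for large $q$.
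\end{proof}

In the quotient datum, color $1$ has trivial monodromy. We can sum over such a color with the standard upper bound for nonnegative multiplicative functions.

\begin{lemma}\label{L:free}
Suppose $y_1=1$. Let $w_d:T_1\to[0,1]$ be class functions with means $W_d$. On any fiber of the map of $\F_q$ points that forgets color $1$,
$$
\sum\ \prod_{v\mid D_1}w_{\deg v}(\tau_v)\leq L^C\frac{q^{m_1}}{m_1+1}\exp\Big(\sum_{d\leq m_1}\frac{W_d}{d}\Big).
$$
\end{lemma}

\begin{proof}
The cover $Y$ is fixed on the fiber. It is geometrically connected and has genus $O(n)$. Let $f(v)$ be the value of $\operatorname{Ind}_{A_1}^\Gamma w_{\deg v}$ at the Frobenius of $v$, and put $f(v)=0$ if $v\mid D_2\cdots D_N$. Then $0\leq f\leq|\Gamma|$. Our sum is $a_{m_1}$, where $\sum a_ju^j=\prod_v(1+f(v)u^{\deg v})$. Removing one prime factor gives
$$
ja_j\leq|\Gamma|\sum_{d=1}^jq^da_{j-d}\leq|\Gamma|\,q^j\exp\Big(\sum_{\deg v\leq j}f(v)q^{-\deg v}\Big).
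$$
By Weil's theorem, $q^{-d}\sum_{\deg v=d}f(v)\leq W_d/d+O(nq^{-d/2})$. We use this for $d>6L$. For $d\leq6L$ we use the bound $|\Gamma|/d$, which contributes $O(\log L)$ in total.
\end{proof}

Apply Lemma~\ref{L:count}(b) with the empty list to a color of largest degree, and then Lemma~\ref{L:free} with $w_d=1$. Forgetting a color carries a component into a component. So induction on the number of colors gives
\begin{equation}\label{E:crude}
\#\cC(\F_q)\leq L^Cq^{|\bm|}.
\end{equation}

Call a prime $v\mid D_i$ \emph{visible} if $\deg v\leq|\bm|/L^4$ and $m_i\geq L^4$. A \emph{test function} is a function $\Psi$, with $|\Psi|\leq1$, of the multiset that records the color and degree of each visible prime, and also its class $\tau_v$ if $\deg v\leq m_i/L^4$. We define a test function $\bar\Psi$ for the quotient datum by averaging over independent uniform lifts from $\bar T_i$ to $T_i$. The next lemma is a version of the Kubilius model.

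\begin{lemma}\label{L:test}
If $m_1\geq|\bm|/(2N)$, then for every test function,
$$
\sum_{\cC(\F_q)}\Psi=\sum_{\bar\cC(\F_q)}\bar\Psi+O\big(q^{|\bm|}(2^{-|\bm|/2}+2^{-L^2/2})\big).
$$
\end{lemma}

\begin{proof}
If $|\bm|<L^4$, then $\Psi$ is constant and Lemma~\ref{L:count}(b) applies. Suppose $|\bm|\geq L^4$. By M\"obius inversion, $\Psi=\sum_V\hat\Psi(V)$, where $V$ runs over sets of visible primes, $\hat\Psi(V)$ depends only on the data recorded for $V$, and $|\hat\Psi(V)|\leq2^{|V|}$. This expansion commutes with averaging.

Group the terms with $|V|\leq L^2$ by their lists of colors and degrees. There are $e^{O(L^3)}$ lists. Each has $\kappa\leq|\bm|/L^2$ and at most $m_i/L^2$ framed roots of color $i$, so its marking is allowed. By Lemma~\ref{L:count}(b), these terms agree on the two sides up to $e^{O(L^3)}q^{|\bm|}2^{-|\bm|}\ll q^{|\bm|}2^{-|\bm|/2}$.

At a point with $\omega$ prime factors, the other terms sum to at most $2^{-L^2}6^\omega$ in absolute value. The sum of $6^\omega$ over $\cC(\F_q)$ is bounded by a count of points for the datum in which each color is repeated six times, over $n^{O(1)}$ multidegrees. By Lemma~\ref{L:conn} and \eqref{E:crude}, it is at most $n^{O(1)}q^{|\bm|}$. The same is true for $\bar\cC$, and the lemma follows.
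\end{proof}

\begin{proposition}\label{P:upper}
Let $\Gamma$ be a signed group and $B$ a positive integer. For $d\geq1$, let $w_d$ be a function from local types to $[0,B]$, and put $W_d=\sum_\tau\mu(\tau)w_d(\tau)$. With constants depending on $\Gamma$ and $B$,
$$
\E\sum_\rho\prod_{v\mid D}w_{\deg v}(\tau_v)\leq\frac{L^C}{n}\exp\Big(\sum_{d\leq m}\frac{W_d}{d}\Big),
$$
where $\rho$ runs over the $\Gamma$-extensions over $D$.
\end{proposition}

\begin{proof}
First take any datum, and class functions $w_{i,d}:T_i\to[0,1]$ with means $W_{i,d}$. We claim that
\begin{equation}\label{E:onecomp}
\sum_{\cC(\F_q)}\prod_i\prod_{v\mid D_i}w_{i,\deg v}(\tau_v)\leq L^Cq^{|\bm|}\prod_i\frac{1}{m_i+1}\exp\Big(\sum_{d\leq m_i}\frac{W_{i,d}}d\Big).
\end{equation}
This is clear if there are no colors. We may replace $w_{i,d}$ by $1$ for $d>m_i/L^4$, since this increases the left side and changes the right side by a factor $L^{O(1)}$. The summand is then a test function. Apply Lemma~\ref{L:test} to a color of largest degree. The error is $O(q^{|\bm|}\prod(m_i+1)^{-1})$, and the averaged weights have the same means. Now Lemma~\ref{L:free} removes that color, and \eqref{E:onecomp} follows by induction.

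Take the standard datum with each color repeated $B$ times, and give each copy the weights $w_d/B$. Summing over the $B$ ways to color a prime restores the weight $w_d$, and $\sum_iW_{i,d}=W_d$. We sum \eqref{E:onecomp} over components and multidegrees, using Lemma~\ref{L:conn} and $\sum_{|\bm|=m}\prod(m_i+1)^{-1}\leq L^C/n$.
\end{proof}

\begin{remark}\label{R:mean}
Suppose $c$ is a single class generating $\Gamma$. Then Lemma~\ref{L:count}(b) with the empty list and Theorem~\ref{T:comp} give $\E Z^\Gamma=|H_2(\Gamma,c)[q-1]|+O(2^{-m})$. This is the good case of Wood's theorem for fixed $q$, with no condition on the center. The deduction is that of Landesman and Levy.
\end{remark}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}
We first find all moments of the number of extensions with one profile, and then maximize over profiles. For $z\geq1$, let $Z^\Gamma_{\br,z}(D)$ count the $\Gamma$-extensions over $D$ in which, for each $\tau$, exactly $r_\tau$ primes $v\mid D$ of degree at most $z$ have type $\tau$. We omit $z$ when $z=m/L^5$, and we call primes of degree at most $m/L^5$ \emph{small}.

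\begin{proposition}\label{P:profile}
Let $\Gamma$ be a signed group, fix $B$, and let $\br$ have size $r\leq BL$.
\begin{enumerate}
\item[(a)] For $1\leq z\leq m/L^5$, we have $\E Z^\Gamma_{\br,z}\leq(m/z)^CP(r)Q(\br)$.
\item[(b)] If $c$ generates $\Gamma$, then $\E Z^\Gamma_\br\geq L^{-C}P(r)Q(\br)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), use Proposition~\ref{P:upper} with $w_d(\tau)=r_\tau/(\mu(\tau)L)$ for $d\leq z$, and with $w_d=1$ for $d>z$. We obtain
$$
\E Z^\Gamma_{\br,z}\leq(m/z)^C\,\frac{e^r}{n}\prod_{\tau:\,r_\tau>0}\Big(\frac{\mu(\tau)L}{r_\tau}\Big)^{r_\tau},
$$
and Stirling's formula gives (a).

For (b), there are $\gg n^{N-1}$ multidegrees with all $m_i\geq m/(2N)$ that have a principal component. On such a component, the indicator function of the profile $\br$ is a test function. We apply Lemma~\ref{L:test} to each color in turn, after which the group is trivial. Up to $O(q^m2^{-L^2/2})$, we may therefore count points of $\Conf_\bm$, with the small primes of each $D_i$ given independent types of distribution $\mu$.

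Let $r_i$ be the sum of the $r_\tau$ above the $i$th class. We count only those $D_i$ that are a product of $r_i$ primes with degrees in $(L^2,m/L^5]$ and one more prime. The last prime has degree at least $m_i/2$. The sum of $q^{-\deg v}$ over the given range is $L-O(\log L)$, and requiring the primes to be distinct changes this by $o(1)$. So the number of such points is
$$
\gg q^mn^{-N}\prod_i\frac{(L-O(\log L))^{r_i}}{r_i!}\geq L^{-C}q^mn^{-N}\prod_i\frac{L^{r_i}}{r_i!}.
$$
The types have profile $\br$ with probability $\prod_ir_i!\prod_\tau\mu(\tau)^{r_\tau}/r_\tau!$. Summing over $\bm$ gives (b). The error is negligible because $P(r)Q(\br)\geq n^{-C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\Gamma=G'$ and $j=\lceil k_0\rceil+1$. We write $a\lesssim b$ for $a\leq L^Cb$, and $a\approx b$ if also $b\lesssim a$. A $j$-tuple of $\Gamma$-extensions over $D$ is the same as a $\Delta$-extension over $D$ for one of the finitely many groups $\Delta$ of Lemma~\ref{L:goursat} that contain $(g,\dots,g)$.

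Let $\omega$ be the number of prime factors of $D$. Proposition~\ref{P:upper} for these groups, with $w_d=2$, gives $\E(2^\omega Z^j)\leq n^C$. So we can fix $B$ such that the $D$ with $\omega>BL$ contribute at most $n^{-1}$ to $\E Z^k$, for every $k\in[0,j]$. We also take $B\geq\max_{k\leq j}\alpha(k)$.

Fix $\br$ of size $r\leq BL$, write $Z_\br=Z^\Gamma_\br$, and put
$$
F=P(r)\min_MQ(\br_M),\qquad\Lambda=Q(\br)/\min_MQ(\br_M).
$$
We have three estimates. First, an extension of profile $\br$ has a quotient of profile $\br_M$, so Proposition~\ref{P:profile}(a) for the groups $\Gamma/M$ gives $\Pr(Z_\br>0)\lesssim F$. Second, Proposition~\ref{P:profile}(a) for the groups $\Delta$ and Lemma~\ref{L:goursat} give $\E Z_\br^j\lesssim F\Lambda^j$. Third, Proposition~\ref{P:profile}(b) gives $\E Z_\br\gtrsim F\Lambda$.

By H\"older's inequality, $k\mapsto\log(\E Z_\br^k/(F\Lambda^k))$ is convex on $[0,j]$. It is at most $C\log L$ at both endpoints, and at least $-C\log L$ at the interior point $1$. So it is $O(\log L)$ on the whole interval. By \eqref{E:stirling}, with $\nu=\br/r$,
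\begin{equation}\label{E:oneprofile}
\E Z_\br^k\approx P(r)\exp\big(r\,(k\,s(\nu)+(1-k)\,s_*(\nu))\big).
\end{equation}

There are $L^{O(1)}$ profiles of size at most $BL$. Hence
$$
\E Z^k\lesssim n^{-1}+\sum_rP(r)\alpha(k)^r=n^{-1}+n^{\alpha(k)-1}.
$$
For the lower bound, let $\nu$ attain the maximum that defines $\alpha(k)$. Take $r=\lfloor\alpha(k)L\rfloor$ and $\br=r\nu+O(1)$. Rounding changes each $r\,s_M$ by $O(\log L)$. So \eqref{E:oneprofile} gives $\E Z^k\geq\E Z_\br^k\approx P(r)\alpha(k)^r\approx n^{\alpha(k)-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:good}]
Suppose the maps on centralizers are onto. Then two elements of $c$ with the same image in $G'/M$ are conjugate under $M$. By induction along the fiber products in the proof of Lemma~\ref{L:goursat}, each $\Delta$ has at most one class of involutions with nontrivial image in $S_2$. So $\E Z^j=O(1)$ and $\E Z\asymp1$ by Remark~\ref{R:mean}. Convexity gives $\E Z^k\asymp1$, as above.

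Now suppose the map is not onto for some $M$. A proper subgroup of a finite group misses some conjugacy class. So the local types of $G'/M$ that come from $G'$ have total mass $\eta<1$. By Jensen's inequality $s_M\leq\log\eta$, and so $\alpha(0)<1$. Since $\log\alpha$ is convex and $\alpha(1)=1$, we have $\alpha(k)>1$ for $k>1$.
\end{proof}

\section{Proof of Theorem~\ref{T:typ}}\label{S:typ}
To show that almost all fields have an extension, we need a second moment with the correct constant. So we must compare the components for $\Gamma=G'$ with those for $\Gamma_2=\Gamma\times_{S_2}\Gamma$. Each $y\in c$ centralizes the pair $(y,\phi)$, so classes in $c$ and local types are single $H$-orbits. It follows that $\Gamma_2$ has $N^2$ classes of involutions over $\sigma$. Its local types are pairs of local types of $\Gamma$, with the product mass.

\subsection{Group theory computation}

\begin{lemma}\label{L:inj}
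If $\Gamma$ is supercritical, then the two projections and the parity give an injection $U(\Gamma_2)\to U(\Gamma)\times U(\Gamma)\times\F_2^{N^2}$.
\end{lemma}

\begin{proof}
We first show that the groups $C_H(y)$, for $y\in c$, generate $H^{ab}$. If not, they all lie in the kernel $M$ of a surjection $H\to\Z/\ell\Z$. The group $H$ is generated by the elements $yy'$ with $y$ fixed, and $y$ inverts these, so $M$ is normal in $\Gamma$. At most $\ell$ commuting pairs of $\Gamma/M$ come from $\Gamma$, and they have total mass at most $1$. So $s_M\leq0$, a contradiction.

Write $[y,y']$ for the generator of $U(\Gamma_2)$ above $(y,y')$. Commutators of lifts of $H\times1$ and $1\times H$ give a bimultiplicative pairing on $H^{ab}\times H^{ab}$. If $\phi\in C_H(y')$, then a lift of $(1,\phi)$ commutes with $[y,y']$ for every $y$. Products of two such generators map onto a generating set of $H\times1$. So $\phi$ is in the kernel of the pairing, and the pairing is trivial.

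Fix $y_0$ in the first class, and put $\xi=[y_0,y_0]$. Define $\iota_1,\iota_2:U(\Gamma)\to U(\Gamma_2)$ by $\iota_1[y]=[y,y_0]$ and $\iota_2[y]=[y_0,y]$. Let $V$ be the group generated by their images. By the last paragraph, each element of $V$ is $\iota_1(u)\iota_2(u')\xi^a$, with $u,u'$ above $H$ and $a\in\{0,1\}$. Its projections are $u[y_0]^a$ and $u'[y_0]^a$. So $V$ injects into $U(\Gamma)^2$.

The element $b(y,y')=[y,y_0]\,\xi\,[y_0,y']$ of $V$ maps to $([y],[y'])$. Hence these elements satisfy the defining relations of $U(\Gamma_2)$. It follows that the central element $b(y,y')^{-1}[y,y']$ has square $1$ and depends only on the classes $i,j$ of $y,y'$. Call it $\zeta_{ij}$. It is trivial if $i=1$ or $j=1$. So the $\zeta_{ij}$ with $i,j\geq2$ generate the kernel of $U(\Gamma_2)\to U(\Gamma)^2$. Their parities are $e_{ij}+e_{i1}+e_{1j}+e_{11}$, and these are linearly independent.
\end{proof}

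\subsection{The second moment}
We use the Tur\'an-Kubilius inequality in the following form, which is uniform in $q$. If $J\subset[1,m]$ and $\sum_{d\in J}1/d\to\infty$, then almost all $D$ have $(1+o(1))\sum_{d\in J}1/d$ prime factors with degree in $J$. The variance of this count is $O(\sum_{d\in J}1/d)$.

\begin{proof}[Proof of Theorem~\ref{T:typ}]
We begin with the upper bound on $Z$. By compactness, there is $\eta>0$ such that $s_*(\nu)\geq-\eta$ implies $s(\nu)\leq\theta+\epsilon/2$. Almost all $D$ have $r=(1+o(1))L$ small primes. By \eqref{E:oneprofile} with $k=0$, almost all $D$ have no extension whose profile satisfies $s_*(\br/r)<-\eta$. By \eqref{E:oneprofile} with $k=1$, the other profiles of these sizes contribute at most $n^{\theta+\epsilon/2+o(1)}$ on average. Markov's inequality gives the upper bound.

For the lower bound, note that each $s_M$ is continuous and concave. So we can fix $\nu$ of full support, with $s(\nu)>\theta-\epsilon/2$ and with $s_M(\nu)>0$ for all $M\neq H$. For each $r$, fix a profile $\br=r\nu+O(1)$ of size $r$. In case (b), let the first class generate $\Gamma$. In case (a), each $o(1)$ below is understood after letting $q\to\infty$.

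Put $z=me^{-\sqrt L}$ and $J=(zL^4,m/L^5]$. Let $r$ be the number of primes of $D$ of degree at most $z$. The \emph{spare} primes of $D$ are all the others in case (a), and all the other small ones in case (b). Let $t$ be their number. Call $D$ \emph{typical} if $|r-L|\leq L^{2/3}$, if $t\leq L$, and if at least $\sqrt L/3$ of its primes have odd degree in $J$. Almost all $D$ are typical. Call a multidegree \emph{ample} if all its entries are at least $zL^4$.

For typical $D$, consider the $\Gamma$-extensions over $D$ that satisfy the following conditions:
\begin{itemize}
\item they lie on a principal component of ample multidegree;
\item the primes of degree at most $z$ have profile $\br$;
\item in case (b), all primes that are not small have inertia in the first class.
\end{itemize}
Let $S(D)$ be their number divided by $Q(\br)N^t$, and let $S(D)=0$ if $D$ is not typical. We will show that
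\begin{equation}\label{E:var}
\E S=2^{1-N}+o(1),\qquad\E S^2\leq4^{1-N}+o(1).
\end{equation}
Then Chebyshev's inequality gives $Z\geq2^{-N}Q(\br)=n^{s(\nu)+o(1)}$ for almost all $D$, as required.

Consider a component over $\F_q$ of ample multidegree, for $\Gamma$ or for $\Gamma_2$. We may compute its contribution to $\E S$ or $\E S^2$ on $\Conf_\bm$ instead, giving the primes of degree at most $z$ independent types. In case (a), this is Lemma~\ref{L:count}(a), with all primes in the list. The framed primes have total degree at most $2Lz$, so the marking is allowed. In case (b), it is Lemma~\ref{L:test}. Indeed, the first class generates $\Gamma$ or $\Gamma_2$, and it has degree $m-o(m)$ on every component that contributes. Also, given $\bm$, all of our conditions can be read from the small primes. The errors are negligible even when summed over all $\bm$.

After summing over multidegrees, $\E S$ is up to $o(1)$ the probability of the following event. We choose $D$ at random, give its $r$ lowest primes a uniformly random sequence of types of profile $\br$, and color its spare primes uniformly and independently. In case (b) the remaining primes get the first color. The event is that $D$ is typical and that $\bm$ is ample with the parity of $[g]$.

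With probability $1-o(1)$, every color receives a prime with degree in $J$, and then $\bm$ is ample. Each spare prime of odd degree adds a random basis vector to $\bm\bmod2$. Apart from the trivial character and the one given by the sum of the coordinates, each character of $\F_2^N$ has mean at most $1-2/N$ in absolute value on the basis vectors. So $\bm\bmod2$ equidistributes among the $2^{N-1}$ vectors with coordinate sum $m$. This proves the first part of \eqref{E:var}.

The moment $\E S^2$ counts $\Delta$-extensions for subgroups $\Delta\subset\Gamma_2$. There are three contributions.

First let $\Delta=\Gamma_2$, with ample multidegree. By Theorem~\ref{T:comp} and Lemma~\ref{L:inj}, at most one component projects to two principal components. There is none unless both projected multidegrees have the parity of $[g]$. So this contribution is at most $o(1)$ plus the probability that two independent colorings of the same typical $D$ both have this parity. That probability is $4^{1-N}+o(1)$.

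Next let $\Delta=\Gamma_2$, with a multidegree that is not ample. Then some class receives no prime with degree in $J$. Stirling's formula gives $Q(\br)^{-1}\leq L^C\prod_\tau(\nu(\tau)/\mu(\tau))^{r_\tau}$. We apply Proposition~\ref{P:upper} with these weights:
\begin{itemize}
\item $w_d(\tau,\tau')=\nu(\tau)\nu(\tau')/(\mu(\tau)\mu(\tau'))$ for $d\leq z$;
\item $w_d=N^{-2}$ for $z<d\leq m/L^5$, except that $w_d=0$ on the missing class for $d\in J$;
\item $w_d=1$ for larger $d$.
\end{itemize}
They are bounded independently of $\nu$, so $q_0$ does not depend on $\epsilon$. We have $W_d=1-N^{-2}$ for $d\in J$, and $W_d=1$ for the other $d\leq m/L^5$. So this contribution is at most $L^C\exp(-\sqrt L/N^2)=o(1)$.

Finally, let $\Delta\neq\Gamma_2$. By Proposition~\ref{P:profile}(a) and Lemma~\ref{L:goursat}, there is $M\neq H$ such that the contribution is at most
$$
e^{C\sqrt L}\sum_{|r-L|\leq L^{2/3}}\frac{P(r)}{Q(\br_M)}\leq n^{-s_M(\nu)+o(1)}=o(1).
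$$
This proves \eqref{E:var}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:simple}]
Let $G\neq1$ be generated by involutions. Then $G'=G\times S_2$, with $G$ embedded diagonally, is admissible. Let $\nu_0$ be the restriction of $\mu$ to the types above the central involution $\sigma$. Let $\nu_1$ have full support, and put $\nu=(1-\delta)\nu_0+\delta\nu_1$.

For each $M$, the image of $\nu_0$ is the corresponding measure for $G'/M$, so $s_M(\nu_0)=0$. If $M\neq G$, then some involution of $G$ is not in $M$, and so the image of $\nu_1$ has mass $a>0$ away from the class of $\sigma$. Hence $s_M(\nu)=a\delta\log(1/\delta)+O(\delta)$, which is positive for small $\delta$. So $G'$ is supercritical, and Theorem~\ref{T:typ}(a) applies.

If $G$ is nonabelian simple, it contains an involution $y$ by the Feit-Thompson theorem. The class of $(y,\sigma)$ generates $G'$, so Theorem~\ref{T:typ}(b) applies.
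\end{proof}

\section{Chart of values}\label{S:chart}
The chart lists $\alpha(k)$ for some types from \cite[Section 8]{W1}. Here $D_8$ and $Q_8$ have order $8$, and $\circ$ is the central product.

\begin{center}
\begin{tabular}{c|c|c|c|c}
$G$&$G'$&$N$&$\alpha(k)$&supercritical\\ \hline\hline
$C_3$&$S_3$&$1$&$1$&no\\ \hline
$A_4$&$S_4$&$1$&$1$&no\\ \hline
$\SL(2,3)$&$\GL(2,3)$&$1$&$2^{k-1}$&no\\ \hline
$C_4$&$D_8$&$2$&$2^k$&no\\ \hline
$Q_8$&$C_4\circ Q_8$&$3$&$3^k$&yes\\ \hline
$A_5$&$A_5\times C_2$&$2$&$2^k$&yes
\end{tabular}
\end{center}

We give the computation for $\GL(2,3)$. Here $C_H(y)=\{\pm1\}$, so there are two local types, each of mass $1/2$, and $-\log2\leq s\leq0$. Both map to a single type of mass $1/2$ in $S_4$, and to a type of mass $1$ in $S_3$ and in $S_2$. So $s_*=-\log2$ identically, and $\alpha(k)=2^{k-1}$.

The admissible type $\GL(2,3)\times C_2$, for $G=\SL(2,3)\times C_2$, has $N=2$ and has $\GL(2,3)$ as a quotient. For this type $\E Z=n^{1+o(1)}$, while $\Pr(Z>0)\leq n^{-1/2+o(1)}$.

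\begin{thebibliography}{LWZ}
\bibitem[AK]{AK} B. Alberts and J. Klys, \emph{The distribution of $H_8$-extensions of quadratic fields}, Int. Math. Res. Not. (2021).
\bibitem[Bo]{Bo} B. Bollob\'as, \emph{Threshold functions for small subgraphs}, Math. Proc. Cambridge Philos. Soc. 90 (1981).
\bibitem[BW]{BW} N. Boston and M. M. Wood, \emph{Non-abelian Cohen-Lenstra heuristics over function fields}, Compos. Math. 153 (2017).
\bibitem[CL]{CL} H. Cohen and H. W. Lenstra, Jr., \emph{Heuristics on class groups of number fields}, Lecture Notes in Math. 1068, Springer, 1984.
\bibitem[ES]{ES} J. S. Ellenberg and M. Shusterman, \emph{Averages of arithmetic functions over conductors of function fields}, arXiv:2601.01242.
\bibitem[EVW]{EVW} J. S. Ellenberg, A. Venkatesh, and C. Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen-Lenstra conjecture over function fields}, Ann. of Math. 183 (2016).
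\bibitem[FK]{FK} \'E. Fouvry and J. Kl\"uners, \emph{On the $4$-rank of class groups of quadratic number fields}, Invent. Math. 167 (2007).
\bibitem[FV]{FV} M. D. Fried and H. V\"olklein, \emph{The inverse Galois problem and rational points on moduli spaces}, Math. Ann. 290 (1991).
\bibitem[Kl]{Kl} J. Klys, \emph{Moments of unramified $2$-group extensions of quadratic fields}, arXiv:1710.00793.
\bibitem[LL1]{LL1} A. Landesman and I. Levy, \emph{The Cohen-Lenstra moments over function fields via the stable homology of non-splitting Hurwitz spaces}, arXiv:2410.22210.
\bibitem[LL2]{LL2} A. Landesman and I. Levy, \emph{Homological stability for Hurwitz spaces and applications}, arXiv:2503.03861.
\bibitem[LL3]{LL3} A. Landesman and I. Levy, \emph{The stable homology of Hurwitz modules and applications}, arXiv:2510.02068.
\bibitem[LWZ]{LWZ} Y. Liu, M. M. Wood, and D. Zureick-Brown, \emph{A predicted distribution for Galois groups of maximal unramified extensions}, Invent. Math. 237 (2024).
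\bibitem[Sa]{Sa} T. Santens, \emph{The leading constant in Malle's conjecture over function fields}, arXiv:2512.12838.
\bibitem[SW]{SW} W. Sawin and M. M. Wood, \emph{Distributions of unramified extensions of global fields}, arXiv:2602.21032.
\bibitem[Sm]{Sm} A. Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I}, arXiv:2207.05674.
\bibitem[W1]{W1} M. M. Wood, \emph{Nonabelian Cohen-Lenstra moments}, Duke Math. J. 168 (2019); arXiv:1702.04644.
\bibitem[W2]{W2} M. M. Wood, \emph{An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland}, Res. Math. Sci. 8 (2021).
\end{thebibliography}

\end{document}
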